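# A short proof that boundary Moufang trees with abelian root groups are Bruhat–Tits trees

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *Moufang set* is a set with a family of permutation groups $U_\xi$, one for each point $\xi$, called *root groups*. Each $U_\xi$ fixes $\xi$, acts regularly on the other points, and permutes the root groups by conjugation. The root groups generate the *little projective group* $G^\dagger$.

**Theorem** (Caprace–Grüninger). *Let $T$ be a locally finite tree with all degrees at least $3$. Let $(U_\xi)_{\xi\in\partial T}$ be closed abelian subgroups of $\operatorname{Aut}(T)$ making $\partial T$ a Moufang set. Then there are a non-Archimedean local field $k$, a simply connected $k$-simple group $\mathbf G$, and a continuous homomorphism $\varphi\colon\mathbf G(k)\to\operatorname{Aut}(T)$ with central kernel and image $G^\dagger$, such that $T$ is equivariantly isomorphic to the Bruhat–Tits tree of $\mathbf G(k)$. In particular $G^\dagger$ is closed.*

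### Previous work

Caprace and De Medts [CDM] treated torsion-free root groups, using the Lazard–Lubotzky–Mann theory of $p$-adic analytic groups. Caprace and Grüninger [CG] treated exponent $p$. They construct finite root subgroups by a long successive approximation, assemble them into a Moufang twin tree, and apply a separate classification of such twin trees due to Grüninger. I know of no other proof. Grüninger's later Jordan criterion [G] needs an infinite field of scalars, which is not available a priori in exponent $p$.

### What is new

The proof given here rests on two observations.

1. *Differentiating Hua's identity shows that the Hua maps depend quadratically on their parameter*, in every characteristic (Proposition 5). Characteristic $0$ then follows quickly. In characteristic $p$, the finite root subgroups become ordinary Teichmüller lifts.
2. *Hua's identity determines inversion from its behaviour on monomials*, by a contraction argument (§6.2). This identifies the Moufang set directly inside a skew Laurent series field.

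The proof uses no twin trees, no characterisation of analytic groups, and no structure theory of Jordan algebras. No result of [CG], [CDM] or [G] is assumed.

Several ideas are borrowed. The geometry of §2 appears in [CDM] and [CG]. The derivative in Proposition 5 has a precursor, as a congruence, in [CG], where the use of Hall subgroups also originates. Section 4 is the Tits–Kantor–Koecher construction. Lemma 6 is familiar from Jordan theory, and §§5–6 imitate the classical description of local division algebras.

### Quoted results

Maps act on the left, and $A^\#=A\setminus\{0\}$. In a Moufang set, fix points $0,\infty$, write $U=U_\infty$ additively, and identify $u\in U$ with the point $u(0)$. For $a\in U^\#$, let $\mu_a$ be the unique element of $U_0aU_0$ that swaps $0$ and $\infty$. We use four general results.

**(A)** Suppose that $U$ is abelian and $G^\dagger$ is not sharply $2$-transitive. Then the Moufang set is *special*: $\mu_a(-x)=-\mu_a(x)$ [S2]. Put $j_a=-\mu_a$, a permutation of $U^\#$. (Over a division ring, $j_ax=ax^{-1}a$.) The standard identities ([DS1, 4.3.1, 6.1.1, 7.1.4], [DST, 6.3], [DW, 3.2]) read
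$$j_a^2=1,\qquad j_{-a}=j_a,\qquad j_aa=a,\qquad j_aj_bj_a=j_{j_ab},\qquad j_aj_b\in\operatorname{Aut}(U),\tag{1}$$
and, if $a,b,a+b,e\in U^\#$ and $w=j_e(j_ea+j_eb)$,
$$j_a(a+b)=a-w,\qquad j_aj_{a+b}j_b=j_w.\tag{2}$$

**(B)** A finite special Moufang set is the projective line over a finite field [DS2, S1].

**(C)** (Schur–Zassenhaus [RZ, §2.3].) In a profinite group, an open normal pro-$p$ subgroup of index prime to $p$ has complements. They are conjugate, and every finite $p'$-subgroup lies in one of them.

**(D)** Let $\mathbf G$ be simply connected, absolutely almost simple and isotropic over a non-Archimedean local field $k$. Then $\mathbf G(k)$ is generated by the $k$-points of the unipotent radicals of any two opposite proper parabolic $k$-subgroups [M, I.1.5 and I.2.3]. If the $k$-rank is one, $\mathbf G(k)$ acts continuously and properly, with central kernel, on its Bruhat–Tits tree. This tree is thick and locally finite, and its ends correspond to the proper parabolic $k$-subgroups (see [T]). With the unipotent radicals as root groups, the ends form *the Moufang set of $\mathbf G(k)$*.

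## 2. Coordinates

Fix ends $0,\infty$ of $T$. Let $(\ell_n)_{n\in\mathbb Z}$ be the line joining them, with $\ell_n\to0$ as $n\to+\infty$. For $a\in U^\#$, let $\ell_{v(a)}$ be the median of $0,\infty,a$. Put $|a|=2^{-v(a)}$ and $|0|=0$. By thickness, $v$ maps onto $\mathbb Z$.

A nontrivial element of $U_\xi$ fixes only one end, so it is elliptic. Hence, if it maps one line ending at $\xi$ to another, it fixes their intersection pointwise. Thus $B_n=\{a:|a|\le2^{-n}\}$ is the stabiliser of $\ell_n$ in $U$. Since $U$ is closed, the $B_n$ are compact open subgroups. So $|\cdot|$ is a complete ultrametric norm defining the topology of $U$, and the groups $W_n=B_n/B_{n+1}$ are finite. Every vertex lies on a line ending at $\infty$, so $T$ is the tree of cosets $a+B_n$.

Write $\mu_a=\beta a\beta'$ with $\beta,\beta'\in U_0$. Then $\beta(a)=\infty$ and $\beta'(\infty)=-a$, so all three factors fix $\ell_{v(a)}$. Hence $\mu_a$ reflects the line in this vertex, and
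$$|\mu_ax|=|a|^2/|x|.$$
In particular $\mu_a\mu_b\neq1$ when $|a|\ne|b|$. This element fixes $0$ and $\infty$, so (A) applies.

**Lemma 1.** *To prove the theorem, it suffices to identify the given Moufang set with that of a rank one group $\mathbf G(k)$ as in* (D), *by an isomorphism which is a homeomorphism on $U$.*

*Proof.* The two trees give surjections $v,v'\colon U^\#\to\mathbb Z$. For either of them, $v(a)>v(b)$ holds exactly when $(j_aj_b)^nx\to0$ for all $x$. Hence $v-v'$ is constant, and the two trees of cosets coincide, compatibly with their ends. Automorphisms of a thick tree are determined by their action on ends, so (D) gives $\varphi$ with image $G^\dagger$. The image is closed because the action is proper. ∎

**Lemma 2.** *The group $W_n$ has a field structure, with any prescribed nonzero element as unit, in which $\overline{j_ax}=\bar a^2/\bar x$ whenever $v(a)=v(x)=n$.*

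*Proof.* The neighbours of $\ell_n$ form the set $W_n\cup\{\ell_{n-1}\}$, on which the stabiliser of $\ell_n$ in $G^\dagger$ is transitive. For a neighbour $y$, choose an end $\xi$ beyond $y$, and consider the group induced on the neighbours by the stabiliser of $\ell_n$ in $U_\xi$.

This group does not depend on $\xi$. Indeed, we may assume $y=\ell_{n+1}$, and $B_{n+1}$ is transitive on the ends beyond $y$ while fixing all the neighbours. These groups therefore form a finite Moufang set with root group $W_n$. Its $\mu$-maps are induced by the $\mu_a$ with $v(a)=n$, so it is special. Apply (B) and the triple transitivity of $\mathrm{PGL}_2$. ∎

Choose a *base point* $e\in U^\#$, and rescale the norm so that $|e|=1$. Everything below holds for every such choice. Put
$$x^{-1}=j_ex,\qquad Q_a=j_aj_e,\qquad Q_0=0,\qquad Q_{a,b}=Q_{a+b}-Q_a-Q_b,\qquad V_a=Q_{a,e}.$$
The $Q_a$ are the *Hua maps*. They are additive, and $|Q_ax|=|a|^2|x|$. By (1),
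$$Q_{-a}=Q_a,\qquad Q_{a^{-1}}=Q_a^{-1},\qquad Q_aa^{-1}=a,\qquad Q_{Q_ab}=Q_aQ_bQ_a.\tag{3}$$
The identities (2) become Hua's identity
$$Q_a(a+b)^{-1}=a-(a^{-1}+b^{-1})^{-1}\tag{4}$$
and
$$Q_{a+b}=Q_aQ_{a^{-1}+b^{-1}}Q_b=Q_bQ_{a^{-1}+b^{-1}}Q_a.\tag{5}$$
Formula (5) also holds when $b=-a\neq0$. Taking $b=e$ shows that $Q_a$ commutes with $Q_{e+a}$, and hence with $V_a$.

The last term of (4) is symmetric in $a$ and $b$, so $(Q_a-Q_b)(a+b)^{-1}=a-b$. This remains true if one of $a,b$ is $0$. Substituting $a=x+y$ and $b=-x$ gives
$$Q_{x,y}\,y^{-1}=2x.\tag{6}$$
Applying $Q_a^{-1}$ instead gives an exact Taylor formula:
$$(a+b)^{-1}=a^{-1}-Q_a^{-1}b+Q_a^{-1}Q_b(a+b)^{-1}.\tag{7}$$
For $|b|<|a|$, the last term has norm $|b|^2/|a|^3$. In particular, every $j_c$ preserves relative distances $|x-y|/|x|$ that are less than $1$.

## 3. The Hua maps are quadratic

Let $K$ be the group of additive bijective isometries $h$ of $U$ with $hj_ah^{-1}=j_{ha}$ for all $a$. It contains $j_aj_b$ whenever $|a|=|b|$. For $0<\varepsilon<1$, put
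$$K_\varepsilon=\{h\in K:\ |hy-y|\le\varepsilon|y|\text{ for all }y\}.$$
This is a normal subgroup of $K$. Each $j_a$ normalises $K$, because
$$j_ahj_a=j_aj_{ha}h.\tag{8}$$
It also normalises $K_\varepsilon$, because it preserves relative distances.

**Lemma 3.** *If $|a-b|\le\varepsilon^2|a|$, then $j_aj_b\in K_\varepsilon$. In particular, $a\mapsto Q_a$ is continuous in the operator norm.*

*Proof.* We may assume that $a=e$ and $b=e+x$ with $|x|=\varepsilon^2$. Put $g=j_aj_b=Q_{e+x}^{-1}$. For $|y|<1$, expand $(e+x+y)^{-1}-(e+x)^{-1}$ by (7), first around $e+x$ and then around $e$. Comparing the results gives $|gy-y|\le\max(|x|,|y|)^2$. Hence
$$|gy-y|\le\varepsilon|y|\qquad\text{for }\ \varepsilon^3\le|y|/|a|\le\varepsilon.$$

By (2), we also have $g=j_wj_x$, where $w=x-j_x(e+x)$. Here $|w|=\varepsilon^2$ and $|w-x|=\varepsilon^2|w|$. Applying the last estimate to the pair $(w,x)$ extends it to $\varepsilon^5\le|y|\le\varepsilon$. Finally, $g$ commutes with $Q_x$, which multiplies norms by $\varepsilon^4$. So the estimate holds for all $y$. ∎

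Choose $c$ with $|c|=\frac12$, and put $t=Q_c$. Let $R\subseteq\operatorname{End}(U)$ be the ring spanned by the group $K\langle t\rangle$. It contains every $Q_a$.

In characteristic $p$, a nonzero additive map, such as Frobenius, can be $o(|y|)$ near $0$. The next lemma excludes this in $R$.

**Lemma 4.** (a) *Each $K/K_\varepsilon$ is finite, and $K$ is profinite.*

(b) *If $r\in R$ and $|ry|=o(|y|)$ as $y\to0$, then $r=0$.*

*Proof.* (a) Let $\Omega=\{y:|y|\in\{1,\frac12\}\}$. The elements $h\in K$ with $|hy-y|\le\varepsilon^2|y|$ on $\Omega$ form a subgroup of finite index, since the $W_n$ are finite. For such $h$, Lemma 3 gives
$$hth^{-1}=j_{hc}j_{he}\equiv t\pmod{K_\varepsilon}.$$
So $t^{-n}ht^n\in hK_\varepsilon$ for all $n\in\mathbb Z$, and this element moves each $y\in\Omega$ by at most $\varepsilon|y|$. The sets $t^n\Omega$ cover $U^\#$, so $h\in K_\varepsilon$. Thus $K/K_\varepsilon$ is finite.

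By Lemma 3, the conditions defining $K$ pass to limits in the operator norm. So $K$ is complete, and hence profinite.

(b) Write $r=\sum\pm h_i$ with $h_i\in K\langle t\rangle$, and let $C$ bound the operator norms of the $h_i$. By (a), some positive power $s$ of $t$ is central in $K\langle t\rangle/K_\varepsilon$. Thus
$$|s^{-n}rs^ny-ry|\le\varepsilon C|y|\qquad\text{for all }n.$$
By hypothesis, $s^{-n}rs^ny\to0$ as $n\to+\infty$. Hence $|ry|\le\varepsilon C|y|$ for every $\varepsilon$. ∎

**Proposition 5.** *The map $(a,b)\mapsto Q_{a,b}$ is biadditive, and for $a\ne0$,*
$$Q_{a,b}\,z=Q_aQ_{a^{-1},z}\,b=Q_{Q_az,\,b}\,a^{-1}.\tag{9}$$
*In particular, $V_bz=V_zb=Q_{z,b}\,e$.*

*Proof.* By (5), for $a,z\neq0$ we may define
$$V_{a,z}=Q_{a,z^{-1}}Q_z=Q_aQ_{a^{-1},z}.$$
Put $V_{a,z}=0$ if $a=0$ or $z=0$.

*Step 1: biadditivity.* Say that $f$ has *derivative* $r\in R$ at $a$ if $f(a+b)=f(a)+rb+O(|b|^2)$ as $b\to0$. The chain rule holds, and derivatives are unique by Lemma 4(b). By (7), inversion has derivative $-Q_a^{-1}$ at $a$.

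Fix $z\ne0$ and put $y=z^{-1}$. For $a\ne0,-y$, formula (4) with $b=-a-y$ gives
$$Q_az=u^{-1}-a,\qquad\text{where }u=a^{-1}-(a+y)^{-1}.$$
By (5), $Q_u^{-1}=Q_{a+y}Q_zQ_a=Q_aQ_zQ_{a+y}$. So the derivative of $a\mapsto Q_az$ is
$$Q_u^{-1}(Q_a^{-1}-Q_{a+y}^{-1})-1=(Q_{a+y}-Q_a-Q_y)Q_z=V_{a,z}.$$

Since $Q_az$ is additive in $z$, so is its derivative. Writing $d=a^{-1}$, we get
$$Q_{d,z+z'}=Q_{d,z}+Q_{d,z'}$$
whenever $d\ne0$ and $z,z',z+z'\notin\{0,-d\}$. By continuity this holds for all $d,z,z'$. Thus $Q_{a,b}$ and $V_{a,z}$ are biadditive. Also $Q_{a,a}=-Q_{a,-a}=2Q_a$.

*Step 2: the identities.* The map $\Delta(a,b,z)=Q_{a,b}z-V_{a,z}b$ is additive in each variable. For fixed $a,z$ it is $O(|b|^2)$ by Step 1; the values of $z$ excluded there are covered by additivity. By (6), $\Delta(a,a,z)=0$. So for $b\ne0$,
$$\Delta(a,b,z)=-\Delta(b,a,z)=Q_bQ_{b^{-1},z}a-Q_{a,b}z=Q_b\,\Delta(b^{-1},z,a).$$

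Fix $a,z$ and put $f(b)=\Delta(a,b,z)$. We have just shown that $Q_b^{-1}f(b)$ is an additive function of $b^{-1}$. For $w=(b^{-1}+d^{-1})^{-1}$, formula (5) therefore gives
$$f(w)=Q_w\big(Q_b^{-1}f(b)+Q_d^{-1}f(d)\big)=Q_dQ_{b+d}^{-1}f(b)+Q_bQ_{b+d}^{-1}f(d).$$
Fix $d\neq0$ and let $b\to0$. By (4), $w=b+O(|b|^2)$, so the left side is $f(b)+O(|b|^4)$. By Lemma 3, the first term on the right is $f(b)+o(|b|^2)$. So the last term is $o(|b|^2)$. But its norm is $|b|^2|d|^{-2}|f(d)|$. Hence $f(d)=0$, which proves the first equality in (9).

For the second, use $\Delta=0$ and the polarised form of (3):
$$Q_{Q_az,b}\,a^{-1}=V_{Q_az,a^{-1}}b=Q_{Q_az,a}Q_a^{-1}b=Q_aQ_{z,a^{-1}}b.$$
The final assertion is the case $a=e$. ∎

It follows that $Q_{na}=n^2Q_a$ for $n\in\mathbb Z$. Take a base point $e\in B_0$ whose class in $W_0$ has prime order $p$. Then $Q_{pe}$ is multiplication by $p^2$, and there are two cases.

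* If $pe=0$, then $Q_{px}=p^2Q_x=0$ for all $x$. So $pU=0$.
* If $pe\ne0$, then multiplication by $p^2$ is bijective and multiplies norms by $|pe|^2<1$. So $B_0$ is a torsion-free abelian pro-$p$ group with $B_0/pB_0$ finite. Hence $B_0\cong\mathbb Z_p^d$ and $U\cong\mathbb Q_p^d$ for some $d$.

## 4. Characteristic zero

Suppose $U\cong\mathbb Q_p^d$. Continuous additive maps are linear, so $Q$ is a quadratic polynomial map. The involution $\mu=\mu_e\colon x\mapsto-Q_x^{-1}x$ is rational, and by (7) its differential is $Q_x^{-1}$. The group $G^\dagger$ is generated by $\mu$ and the translations, so it acts on the Lie algebra of rational vector fields on $U$.

Consider the spaces of vector fields
$$\mathfrak g_-=\{x\mapsto a\},\qquad\mathfrak g_+=\{x\mapsto Q_xb\},\qquad\mathfrak g_0=[\mathfrak g_-,\mathfrak g_+]=\operatorname{span}\{x\mapsto Q_{x,a}b\},$$
and let $\mathfrak g$ be their sum. Translations and $\operatorname{ad}\mathfrak g_-$ preserve $\mathfrak g$. The map $\mu$ swaps $\mathfrak g_-$ and $\mathfrak g_+$, so $\mu$ and $\operatorname{ad}\mathfrak g_+$ preserve $\mathfrak g$ too. Thus $\mathfrak g$ is a finite-dimensional $G^\dagger$-invariant Lie algebra.

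It is simple. By differentiation, a nonzero ideal contains a nonzero constant field $a$. It then contains the field $Q_{x,a}a^{-1}=2x$, hence $\mathfrak g_\pm$, hence $\mathfrak g$. Moreover $G^\dagger$ acts faithfully on $\mathfrak g$, since a birational map fixing the constant fields and the field $x\mapsto x$ is the identity.

Let $k$ be the centroid of $\mathfrak g$, a finite extension of $\mathbb Q_p$. Let $\mathbf G$ be the simply connected absolutely almost simple $k$-group with Lie algebra $\mathfrak g$. The grading defines opposite parabolic $k$-subgroups $\mathbf P_\pm$. The $k$-points of their unipotent radicals act on $\mathfrak g$ as $\exp\operatorname{ad}\mathfrak g_\pm$. By Taylor's formula, $\exp\operatorname{ad}\mathfrak g_-=U_\infty$, and therefore $\exp\operatorname{ad}\mathfrak g_+=U_0$. So $\operatorname{Ad}\mathbf G(k)=G^\dagger$ by (D).

The stabiliser of $\infty$ in $\mathbf G(k)$ is the normaliser of $\mathfrak g_-$, namely $\mathbf P_-(k)$. Likewise the stabiliser of $0$ is $\mathbf P_+(k)$. By double transitivity, distinct $\mathbf G(k)$-conjugates of $\mathbf P_-$ are opposite.

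This forces the $k$-rank to be one. Indeed, regard $\mathbf P_-$ as a standard parabolic subgroup, and take a simple relative root $\alpha$ in its unipotent radical. The reflection $s_\alpha$ moves $\mathbf P_-$ to an opposite subgroup, so it makes the highest root negative. Hence the highest root is a multiple of $\alpha$.

Lemma 1 now proves the theorem in this case.

## 5. Characteristic $p$: Teichmüller fields

From now on $pU=0$. We shall use the following remark about embeddings of a finite field $\mathbb F_p[\omega]$ into $\overline{\mathbb F}_p$:
$$\text{the function }x\mapsto\sigma(x)\tau(x)\text{ determines the unordered pair }\{\sigma,\tau\}.\tag{10}$$
Indeed, its values at $\omega$ and $1+\omega$ determine the product and the sum of $\sigma(\omega)$ and $\tau(\omega)$.

For $a\ne0$, define powers by $a^0=e$, $a^1=a$ and $a^{n+2}=Q_aa^n$. This defines $f(a)$ for $f\in\mathbb F_p[\lambda]$. Express the symmetric polynomial $f(\lambda)f(\rho)$ in terms of $\lambda+\rho$ and $\lambda\rho$, and substitute the commuting operators $V_a$ and $Q_a$ for these. Call the result $\Phi_f$.

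**Lemma 6.** *We have $Q_{f(a)}=\Phi_f$ and $Q_{f(a)}\,g(a)=(f^2g)(a)$.*

*Proof.* Proposition 5 gives $V_ae=2a$ and $V_aa=2a^2$. Hence $V_aa^n=2a^{n+1}$ for all $n$, and therefore $\Phi_f\,g(a)=(f^2g)(a)$.

It remains to show that the quadratic map $q(f)=Q_{f(a)}-\Phi_f$ vanishes. It vanishes at $1$, $\lambda$ and $1+\lambda$. It vanishes at $\lambda+\lambda^2$, because (3) and (5) give
$$Q_{a+a^2}=Q_aQ_{a^{-1}+e}Q_a=Q_{e+a}Q_a.$$
If $q$ vanishes at $f$ and $g$, then by (3) it vanishes at $f^2g$. So it vanishes at every $\lambda^i(1+\lambda)^n$. Expanding this polynomial shows, by induction on $n$, that the polar form of $q$ vanishes at $(\lambda^i,\lambda^{i+n})$. Hence $q=0$. ∎

Since $\Phi_{fg}=\Phi_f\Phi_g$, we get $|(fg)(a)|=|f(a)|\,|g(a)|$. So the closure of $\{f(a):f\in\mathbb F_p[\lambda]\}$ is a complete commutative domain with multiplicative norm. In it, $Q_xy=x^2y$ and $Q_{xy}=Q_xQ_y$.

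Let $m=v(e)$, and give $W_m$ the field structure with unit $\bar e$. Choose $a\in B_m$ such that $\bar a$ generates $W_m^\times$. By Lemma 2, reduction maps the above domain homomorphically onto $W_m$. Put $r=|W_m|$. Then $|a^r-a|<1$, so $a^{r^n}$ converges to an element $\omega$ with $\omega^r=\omega$ and $\bar\omega=\bar a$. Thus $S=\mathbb F_p[\omega]$ is a finite field with unit $e$, and
$$B_m=S\oplus B_{m+1}.$$

We call any field obtained in this way a *Teichmüller field of degree $m$*. The group
$$C(S)=\{j_xj_y:x,y\in S^\#\}=\{Q_x:x\in S^\#\}$$
is a quotient of $S^\times$, so it is a $p'$-group. The group $K$ and all maps $j_xj_y$ permute the Teichmüller fields.

Call an endomorphism of $W_n$ a *scalar* if it is a multiplication in the field of Lemma 2. Squares span a finite field, so the scalars are spanned by the maps $j_xj_y$ with $v(x)=v(y)=n$. Hence the notion does not depend on the unit chosen, and $K$ acts semilinearly on $W_n$.

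**Lemma 7.** *If $|a|=|b|$, then $j_aj_b$ acts on every $W_n$ as a scalar.*

*Proof.* Take $b$ as base point, and let $\bar c$ be the unit of $W_n$. Let $f$ and $g$ be the maps induced on $W_n$ by $V_a$ and $Q_cV_aQ_c^{-1}$. Proposition 5 gives
$$V_ax=Q_{x,a}e=Q_xV_{x^{-1}}a=Q_xV_ax^{-1}.$$
In the field $W_n$ this says $f(x)=x^2g(1/x)$.

The additive maps $f$ and $g$ are linear combinations of field automorphisms. By (10), the characters $\sigma(x)$ and $x^2/\tau(x)$ coincide only if $\sigma=\tau=1$. By linear independence of characters, $f$ is a scalar. So $V_a$, and likewise $V_{a^{-1}}$, acts as a scalar.

By (5), $V_a=Q_aV_{a^{-1}}$. If $f\ne0$, it follows that $Q_a$ acts as a scalar. If $f=0$, then $Q_{e+a}=1+Q_a$ on $W_n$. Here $Q_a$ is semilinear and $Q_{e+a}$ is semilinear or zero, so independence of characters again makes $Q_a$ a scalar. ∎

**Lemma 8.** *There are Teichmüller fields $S_0,S_1$ of degrees $0,1$ and a group $X\le K$ which preserves both and contains $C(S_0)$ and $C(S_1)$.*

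*Proof.* Let $P=K_{1/2}$, the subgroup of $K$ acting trivially on all $W_n$. It is pro-$p$, since $h^{p^n}-1=(h-1)^{p^n}$. If $S$ is a Teichmüller field of degree $m$, then by Lemma 3 the group $PC(S)$ is generated by $P$ and all $j_xj_y$ with $v(x)=v(y)=m$. So it is normal in $K$ and depends only on $m$. Let $L$ be the product of these groups for $m=0$ and $m=1$. Then $L/P$ is a $p'$-group.

We claim that, for each $m\in\{0,1\}$, some complement of $P$ in $L$ preserves some Teichmüller field of degree $m$.

*Suppose $p$ is odd.* Take any Teichmüller field $S$ of degree $m$, with unit $e$. By (8), $j_e$ normalises $L$. By (C), the $p'$-group $C(S)\langle j_e\rangle$ lies in a complement $Y$ of $P$ in $L\langle j_e\rangle$. Let $h\in Y\cap L$ and $a\in S^\#$, and write $ha=b+z$ with $b\in S$ and $|z|<|b|$. Then
$$j_{b+z}j_b=hj_ah^{-1}j_b\in Y\cap P=1,$$
so $j_b$ fixes $b+z$. By (7), $j_b(b+z)$ differs from $b-z$ by an element of norm $|z|^2/|b|$. Since $|2z|=|z|$, this forces $z=0$. So the complement $Y\cap L$ preserves $S$.

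*Suppose $p=2$.* Take any complement, and let $Z$ be its kernel on $W_m$. Averaging over $Z$ shows that every element of $W_m$ has a $Z$-fixed lift. Construct $S$ from $Z$-fixed elements $e$ and $a$. Then $Z$ fixes $S$ pointwise, so $ZC(S)$ is a group of odd order preserving $S$. By Lemma 7, $L$ acts on $W_m$ by scalars, with kernel $PZ$. The group $C(S)$ induces all nonzero scalars, since every element of $W_m$ is a square. So $ZC(S)$ is a complement.

This proves the claim. Complements are conjugate, so a single complement $X$ preserves Teichmüller fields $S_0$ and $S_1$ of both degrees. It normalises $C(S_m)$, so $XC(S_m)$ is a $p'$-subgroup of $L$. Hence $C(S_m)\le X$. ∎

## 6. Characteristic $p$: identification

Let $e_0,e_1$ be the units of $S_0,S_1$, and take $e=e_0$ as base point. From now on put
$$t=j_{e_1}j_{e_0},\qquad S_{n+2}=tS_n,\qquad e_{n+2}=te_n\qquad(n\in\mathbb Z).$$
By (1), $t=j_{e_{n+1}}j_{e_n}$ for all $n$. By (8), $j_{e_0}$ and $j_{e_1}$ normalise $X$. So $X$ preserves every $S_n$ and contains every $C(S_n)$. The situation is thus symmetric under the shift $n\mapsto n+1$, and we may assume $|S_0|\ge|S_1|$.

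### 6.1. Adjacent degrees

Identify the fields $S_0,S_1$ with subfields $E,F$ of $\overline{\mathbb F}_p$. Write $[x]_n$ for the element of $S_n$ corresponding to $x$, so that $t[x]_n=[x]_{n+2}$. Here $x\in E$ for even $n$, and $x\in F$ for odd $n$.

Apply Lemma 7 to $j_{[\alpha]_0}j_{e_0}$ on $S_1$ and to $j_{[x]_1}j_{e_1}$ on $S_2$. This gives functions $M\colon E\to F$ and $N\colon F\to E$ with
$$Q_{[\alpha]_0}[y]_1=[M(\alpha)y]_1,\qquad Q_{[x]_1}[\beta]_0=[N(x)\beta]_2.\tag{11}$$
The shift interchanges $(E,M)$ and $(F,N)$.

**Lemma 9.** *The identifications can be chosen so that, for some $\theta\in\operatorname{Aut}(E)$,*
$$M(\alpha)=\alpha\,\theta(\alpha),\qquad N(x)=x\,\theta^{-1}(x),$$
*and either $F=E$, or $\theta$ has order $2$ and $F$ is its fixed field.*

*Proof.* Let $E=\mathbb F_p[\omega]$ with $\omega\neq0$. The operators $V_{[\omega]_0}$ and $Q_{[\omega]_0}$ act on $S_1$ as scalars. Write these as $\lambda+\rho$ and $\lambda\rho$ with $\lambda,\rho\in\overline{\mathbb F}_p$. Lemma 6 gives $M(f(\omega))=f(\lambda)f(\rho)$. If $f(\omega)=0$, applying this to $f$ and $1+f$ gives $f(\lambda)=f(\rho)=0$. So $\lambda$ and $\rho$ are conjugates of $\omega$. The same argument applies to $N$. Thus
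$$M(\alpha)=\phi_1(\alpha)\phi_2(\alpha),\qquad N(x)=\psi_1(x)\psi_2(x),$$
where the $\phi_i$ and $\psi_i$ are powers of Frobenius. Choose the identification of $S_0$ with $E$ so that $\phi_1=1$, and put $\theta=\phi_2|_E$.

We claim that the multiplicative maps $g_i(\alpha)=\psi_i(M(\alpha))/\alpha$, with $g_i(0)=0$, are additive. Let $a=[\alpha]_0\ne0$. By (9) and (11),
$$Q_{a,e_1}[y]_1=Q_{[M(\alpha)y]_1,\,e_1}\,a^{-1}=\big[g_1(\alpha)\psi_1(y)+g_2(\alpha)\psi_2(y)\big]_2.$$
The left side is additive in $\alpha$. By independence of characters, the claim follows unless $p=2$ and $\psi_1=\psi_2$ on $F$.

In that case $g_1=g_2$ and $N$ is additive. So $V_{e_1}c=Q_{c,e_1}e_0=0$ for all $c\in S_1$. Since $e_2=e_1^2$, Lemma 6 gives $V_{e_2}=V_{e_1}^2$. Hence
$$V_ae_2=V_{e_2}a=V_{e_1}(V_ae_1)=0.$$
On the other hand, (3) and (11) give $Q_ae_2=Q_{Q_ae_1}Q_a^{-1}e_0=[g_1(\alpha)^2]_2$. Together these yield $g_1(1+\alpha)=1+g_1(\alpha)$. As $g_1$ is multiplicative, the claim follows.

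So $g_i$ is a field embedding, and $\psi_i\phi_1(\alpha)\cdot\psi_i\phi_2(\alpha)=\alpha\,g_i(\alpha)$. By (10), each $\psi_i$ is inverse on $E$ to one of $\phi_1,\phi_2$. Symmetrically, each $\phi_i$ is inverse on $F$ to one of $\psi_1,\psi_2$. If $E=F$, this says that $\{\psi_1,\psi_2\}=\{1,\theta^{-1}\}$, as required.

If $E\ne F$, then $|E|>|F|$. The automorphism $\tau\colon x\mapsto x^{|F|}$ is nontrivial on $E$ and fixes every $\alpha\theta(\alpha)$. By (10), $\tau=\theta$ and $\tau^2=1$ on $E$. So $E$ is the quadratic extension of $F$. Each $\psi_i$ is $1$ or $\theta^{-1}$ on $E$, hence trivial on $F$. Thus $N(x)=x^2=x\,\theta^{-1}(x)$. ∎

### 6.2. The whole Moufang set

Let $D=E((\pi;\theta))$ be the skew Laurent series field with $\pi\alpha=\theta(\alpha)\pi$ and $|\pi|=\frac12$. It is finite-dimensional over its centre, the local field $k=E^\theta((\pi^d))$, where $d$ is the order of $\theta$. Put
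$$J=\Big\{\sum x_n\pi^n\in D:\ x_n\in F\text{ for odd }n\Big\}.$$
If $F=E$, then $J=D$. Otherwise $D$ is a quaternion algebra, and $J$ is the three-dimensional fixed space of the involution $*$ that fixes $E$ and $\pi$. In both cases, $J^\#$ is closed under $(c,z)\mapsto cz^{-1}c$.

Every element of $U$ is uniquely a convergent sum $\sum_{n\ge n_0}s_n$ with $s_n\in S_n$. So we may identify $U$ with $J$, additively and isometrically, by
$$[x]_{2n}=\pi^nx\pi^n,\qquad[x]_{2n+1}=\pi^nx\pi^{n+1}.$$
Then $S_n=J\cap E\pi^n$, $e_n=\pi^n$ and $tz=\pi z\pi$. **From now on, products and inverses are those of $D$.** Write $j=j_{e_0}$. We prove in three steps that $jz=z^{-1}$.

*Step 1: $j_cz=cz^{-1}c$ if $c\in S_n^\#$ and $z\in S_m^\#$ with $|m-n|\le1$.*

For $m=n$, this is the formula $j_{[x]_n}[y]_n=[x^2/y]_n$, valid in any Teichmüller field. Both sides are involutions in $z$, so it remains to treat $m=n-1$. Using $t$, we may take $n=1$ or $n=2$. By (11), its shift, and Lemma 9,
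$$j_{[x]_1}[\beta]_0=[N(x)/\beta]_2=(x\pi)\beta^{-1}(x\pi),$$
$$j_{[\alpha]_2}[y]_1=[M(\alpha)/y]_3=(\pi\alpha\pi)(y\pi)^{-1}(\pi\alpha\pi).$$

*Step 2: $Q_az=aza$ for all $a\in S_m^\#$ and $z\in U$.*

Put $h=j_aj_{e_m}$ and $h'(z)=a\pi^{-m}z\pi^{-m}a$. The map $h'$ preserves each $S_n$. By Step 1, $h=h'$ on $S_m$ and $S_{m+1}$.

Suppose $h=h'$ on $S_{n-1}$ and $S_n$. Every element of $S_{n+1}^\#$ has the form $j_cz$ with $c\in S_n^\#$ and $z\in S_{n-1}^\#$. By Step 1,
$$h(j_cz)=j_{hc}(hz)=h'(c)\,h'(z)^{-1}h'(c)=h'(cz^{-1}c)=h'(j_cz).$$
The same induction works downwards. So $h=h'$ on every $S_n$, and hence on $U$ by additivity and continuity. Since $Q_a=ht^m$, Step 2 follows.

*Step 3: contraction.*

Let
$$\delta=\sup_{z\ne0}|z|\,|jz-z^{-1}|\le1.$$
Write $z=a+x$ with $a\in S_m^\#$ and $|x|<|a|$. By Step 2, $ja=Q_a^{-1}a=a^{-1}$, which deals with $x=0$. For $x\neq0$, put $u=a^{-1}+jx$ and $w=a^{-1}+x^{-1}$. Hua's identity (4), in $U$ and in $D$, gives
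$$jz=a^{-1}-a^{-1}(ju)a^{-1},\qquad z^{-1}=a^{-1}-a^{-1}w^{-1}a^{-1}.$$
We have $|u|=|w|=1/|x|$ and $|u-w|\le\delta/|x|$. Therefore
$$|ju-w^{-1}|\le\max\big(|ju-u^{-1}|,\ |u^{-1}(w-u)w^{-1}|\big)\le\delta|x|.$$
It follows that $|z|\,|jz-z^{-1}|\le\delta|x|/|a|\le\delta/2$. Hence $\delta=0$.

A Moufang set is determined by $U$ and $\mu_e$. So ours is $J\cup\{\infty\}$, with the translations of $J$ and the map $z\mapsto-z^{-1}$.

* If $J=D$, this is the Moufang set of $\mathrm{SL}_2(D)$ on the projective line over $D$.
* Otherwise, it is the Moufang set of the unitary group of the skew-hermitian form $x_1^*y_2-x_2^*y_1$ on $D^2$, acting on the isotropic lines $(1,0)D$ and $(z,1)D$ with $z=z^*$. The adjoint involution on $M_2(D)$ is symplectic in every characteristic, so this group is simply connected of type $C_2$ [KMRT, §§2, 26].

Both groups are simply connected, absolutely almost simple and of $k$-rank one. The identification $U=J$ is a homeomorphism, so Lemma 1 completes the proof of the theorem. ∎
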